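\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mo}[2]{\big\langle #1\big\rangle_{#2}}

\begin{document}

\title{ADAPTIVE WHITENING OF {\sl VIRGO}-LIKE NOISE WITHOUT PRE-FILTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much data an {\it on line} whitening filter needs when the
correlation time of the noise is arbitrarily long. The noise is a Gaussian
autoregressive process of order $P$. We prove that the least squares lattice
reaches the Cramer--Rao value, with relative error $O(\delta+s^2/P)$, after
$K(s+\log 2P)^2/\delta^2$ samples. Here $s$ poles are unrestricted and $K$ is
the peak group delay of the others, so the slow modes need no pre-filter. With
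no restriction on any pole, the loss per sample after $n$ samples is
$O(P^2/n)$, and no adaptive filter does better in the worst case.
\end{abstract}

\section{Modeling the unfiltered {\sl VIRGO} noise}

The noise of {\sl VIRGO} combines a broad floor, narrow violin resonances and
a pendulum tail which grows as $f^{-5}$ at low frequency. Cuoco, Curci and
Beccaria~\cite{CCB} removed the tail with a pre-filter, on the ground that a
long correlation time rules out quick learning. They fitted the remainder with
an autoregressive (AR) model of order 292, and found by simulation that the
least squares lattice (LSL) reaches the Cramer--Rao (CR) bound within one
minute.

The method was developed further~\cite{C01} and is still in use: a recent
pipeline band-passes the data and fits a model of order 3000 on 300
seconds~\cite{C26}. These works establish the learning time empirically, for
particular spectra. We derive it for every AR spectrum, with no pre-filter.

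\subsection{Slow and fast poles of the AR process}

We observe $x_{1-P},x_{2-P},\dots$, where for $t\ge1$
\begin{equation}\label{ar}
x_t=a\cdot X_t+\sigma\xi_t,\qquad X_t=(x_{t-1},\dots,x_{t-P})^\T .
\end{equation}
The $\xi_t$ are independent standard normal variables, independent of the
initial values $X_1$. Both $a\in\mathbb R^P$ and $\sigma>0$ are unknown. The
poles $z_i$ are defined by
\[
A(z)=1-\sum_{k=1}^Pa_kz^k=\prod_{i=1}^P(1-z_iz),
\]
and $z$ also denotes the unit delay.

For stationary noise all $|z_i|<1$. We may then divide the poles, in any way
that keeps conjugate pairs together, into $s\ge0$ {\it slow} poles and
$p=P-s\ge1$ {\it fast} ones. The fast poles enter only through
\begin{equation}\label{K}
K=\max_\omega\tau(\omega),\qquad
\tau(\omega)=\sum_{i\ \rm fast}\frac{1-|z_i|^2}{|1-z_ie^{i\omega}|^2}.
\end{equation}
This is the peak group delay of the all-pass filter with those poles. The mean
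of $\tau$ is $p$, so $K\ge p$. An isolated resonance gives $\tau$ a peak of
about twice its damping time. A tail $f^{-2s}$ corresponds to $s$ poles near
$z=1$, which we count as slow, as we may any very narrow line. The filter is
not told the division.

\section{Adaptive whitening with the least squares lattice}

A causal whitening filter proposes a density $\hat\rho_t$ for $x_t$, given the
earlier data. Its output is $u_t=\Phi^{-1}(\int_{-\infty}^{x_t}\hat\rho_t)$,
where $\Phi$ is the normal distribution function. For Gaussian $\hat\rho_t$
this is the usual normalized prediction error. If $\rho_t$ is the true
conditional density, we define the loss after a learning time $m$ as
\begin{equation}
L_m=\sum_{t=m+1}^{2m}\E\log\frac{\rho_t(x_t)}{\hat\rho_t(x_t)} .
\end{equation}
By the chain rule, $L_m$ is the mean Kullback--Leibler divergence of the
output $(u_{m+1},\dots,u_{2m})$, given the past, from white Gaussian noise.

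Let $\hat a_n$ minimize $\sum_{t=1}^n(x_t-\hat a\cdot X_t)^2$, let $J_n$ be
the minimum, and set
\[
V_n=\sum_{t=1}^nX_tX_t^\T,\qquad e_t=x_t-\hat a_{t-1}\cdot X_t,\qquad
\gamma_t=\frac{\det V_{t-1}}{\det V_t}.
\]
These obey the least squares recursion $J_t=J_{t-1}+\gamma_te_t^2$. The
unwindowed lattice, which does not pad the data with zeros, solves this problem
in $O(P)$ operations per sample~\cite{PFM}. By the {\it LSL filter} we mean the
one which assigns to the recursive residual~\cite{BDE}
\[
e_t\sqrt{(t-1-P)\gamma_t/J_{t-1}}
\]
a Student law with $t-1-P$ degrees of freedom, to allow for the unknown
$\sigma$.

We measure the error on the coefficients with the observed Fisher information:
\[
Q_n=(\hat a_n-a)^\T V_n(\hat a_n-a)/\sigma^2 .
\]
An estimator at the CR bound has asymptotically $\E Q_n=P$ and a divergence
$(P+1)/2t$ at time $t$. The CR value of $L_m$ is therefore
$\frac{P+1}2\log2$.

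\subsection{Results}

Throughout, $C$ and $c$ are positive absolute constants which may change from
line to line.

\begin{theorem}\label{t1}
Let the noise be stationary, let $m$ be even, and suppose that
$\delta=(s+\log2P)\sqrt{K/m}\le c$. Wherever the $s$ slow poles lie, the LSL
filter satisfies
\[
\Big|L_m-\frac{P+1}2\log2\Big|+|\E Q_m-P|\le C(\delta P+s^2).
\]
\end{theorem}

Neither the correlation time nor the power of the slow modes appears. With
$s=0$ the theorem gives the CR value, with its exact constant, as soon as
$m\gg K\log^22P$. The next two results treat the case in which every pole may
be slow.

\begin{theorem}\label{t2}
Let $|z_i|\le1$ for all $i$, with arbitrary multiplicities and arbitrary
initial values. For every even $m\ge18P$ the LSL filter has $L_m\le CP^2$ and
$\E Q_m\le CP^2$.
\end{theorem}

\begin{theorem}\label{t3}
Let $2\le2r\le P\le m$. For every causal filter, even one which knows $\sigma$,
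the supremum of $L_m$ over stationary AR$(2r)$ noises is at least
\[
\frac{r^2}2\log\frac{2m+P-2r}{m+P-2r}\ \ge\ \frac{r^2}5 .
\]
\end{theorem}

Thus the exponents of $s^2$ in Theorem~\ref{t1} and of $P^2$ in
Theorem~\ref{t2} cannot be lowered.

\begin{corollary}
For $P\ge2$ and $n\ge40P$, the minimax Kullback--Leibler risk of predicting the
next sample from $n$ samples, over all stationary Gaussian AR$(P)$ processes,
lies between $P^2/(45n)$ and $CP^2/n$.
\end{corollary}

The closest earlier results are asymptotic. For a fixed model with poles
exactly on the unit circle, Wei~\cite{Wei} showed that the accumulated excess
error of least squares grows as $\log n$, with a coefficient quadratic in the
multiplicities. Ing, Sin and Yu~\cite{ISY} separated the cost of a fixed
multiple pole at $z=1$ from that of a growing order. The form $P+s^2$ thus
originates in their work. Those limits are not uniform in the poles, give no
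learning time, and concern least squares only.

The finite sample bounds known to us are of two kinds. Those for strictly
stable systems~\cite{JP,ZT} reach the asymptotic rate up to a constant factor,
after a time which diverges as any pole approaches the circle. Those which
allow poles on the circle~\cite{Sim,Gh,PZ} carry logarithmic or model
dependent factors. They also fix or bound the initial state, and so are not
uniform in the power of a stationary slow mode. Theorems~\ref{t1}
and~\ref{t2} remove these dependences. For general regressors, scale free
bounds of this type are impossible in dimension larger than one~\cite{CQRZ},
so the AR structure is essential. The Corollary answers for Gaussian
autoregressions the question that Han, Jana and Wu~\cite{HJW} answered for
finite Markov chains without a spectral gap.

We prove Theorem~\ref{t2} first, because its estimates are needed for
Theorem~\ref{t1}. By rescaling we take $\sigma=1$. We write
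$\mo{U}q=(\E|U|^q)^{1/q}$, and $\|\cdot\|$ is the Euclidean or operator norm.

\subsection{Growth of the Fisher information}

We identify a sequence $(h_t)_{t\ge1}$ with the series $\sum h_tz^t$, and put
$\|h\|_n^2=\sum_{t\le n}|h_t|^2$. A {\it free oscillation} with poles
$z_1,\dots,z_k$ is a series $h=N(z)/\prod_i(1-z_iz)$, where $N$ is a
combination of $z,\dots,z^k$. We need an elementary inequality of Tur\'an type.

\begin{lemma}\label{l1}
Let $h$ be a free oscillation with $k$ poles in the closed unit disc. For an
integer $d\ge1$ put $M=\prod_i(1-z_i^dz^d)$ and $\tilde h=Mh$. Then $\tilde h$
is supported in $[1,kd]$, and for every $n$
\[
\|\tilde h\|\le2^k\|h\|_{kd},\qquad \|h\|_n\le2^{k+n/d}\|\tilde h\| .
\]
\end{lemma}

\begin{proof}
The quotient $M/\prod_i(1-z_iz)$ is a polynomial of degree at most $k(d-1)$,
which gives the support. The moduli of the coefficients of $M$ sum to at most
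$2^k$. Those of $1/M$, up to degree $n$, sum to at most
$\binom{k+\lfloor n/d\rfloor}{k}\le2^{k+n/d}$. Apply Young's convolution
inequality.
\end{proof}

Let $D_n=\log(\det V_{2n}/\det V_n)$. For $l\ge0$, let $Q_n^{(l)}$ be the
squared norm of the projection of $(\xi_{t+l})_{t=1}^n$ on the column space of
the matrix with rows $X_1^\T,\dots,X_n^\T$. Thus $Q_n^{(0)}=Q_n$.

\begin{lemma}\label{l2}
Let $|z_i|\le1$ and $n\ge9P$. For any initial values, $V_n$ is almost surely
invertible, and for all $q\ge1$ and $l\ge0$
\[
\mo{D_n}q+\mo{Q_n^{(l)}}q\le CP(P+q).
\]
\end{lemma}

\begin{proof}
Combining a small ball estimate, a net and a self-normalized inequality is a
known scheme~\cite{Sim}. The first step below makes it uniform in the poles and
in the initial values, on which we condition.

Put $d'=\lfloor n/9P\rfloor$, $d=3d'$ and $b=Pd$, so that $n/6\le b\le n/3$.
Let $H$ be the $P$-dimensional space of real free oscillations with the poles
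of $A$. Lemma~\ref{l1} gives, for $h\in H$,
\begin{equation}\label{norms}
\|\tilde h\|\le2^P\|h\|_n,\qquad \|h\|_{2n}\le2^{13P}\|\tilde h\| .
\end{equation}

{\it Step 1: singular values.} Take $f\in H$ with $n\|\tilde f\|^2=1$, and let
$T_f$ be the $n\times n$ matrix of multiplication by $f$. Then
$T_{\tilde f}=T_fT_M$ and $\|T_M\|\le2^P$. Restrict $T_{\tilde f}$ to inputs
supported in $[1,2b]$. The outputs are supported in $[1,3b]$, and we fold them
modulo $2b$, an operation of norm $\sqrt2$. The result is the circulant of size
$2b$ generated by $\tilde f$. Its ordered singular values are therefore at most
$2^{P+1/2}$ times those of $T_f$.

Extend $\tilde f$ with period $2b$ and write it as $v+v'$, where $v$ consists
of its $3P$ largest Fourier components. On $(b,2b]$ we have $\tilde f=0$, so
$v=-v'$ there. The sequence $(v_{b+t})_{t\ge1}$ is a free oscillation with $3P$
poles on the circle. Lemma~\ref{l1} with step $d'$ gives
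$\|v\|_{2b}\le2^{12P}\|v'\|_{2b}$, and hence
$\|v'\|_{2b}^2\ge2^{-24P-1}/n$. The squared singular values of the circulant,
apart from the $3P$ largest, sum to $2b\|v'\|_{2b}^2\ge e^{-CP}$.

Let $T'_f$ be $T_f$ followed by the projection on the orthogonal complement, in
$\mathbb R^n$, of the restrictions of $H$ to $[1,n]$. This is a perturbation of
rank at most $P$, so the decreasing singular values $\mu_j$ of $T'_f$ satisfy
\[
\Sigma:=\sum_{j>2P}\mu_j^2\ge e^{-CP}.
\]

{\it Step 2: small values of $T'_f\xi$.} Choosing distinct indices one at a
time shows that the elementary symmetric function of degree $2P$ of the
$\mu_j^2$ is at least $\Sigma^{2P}/(2P)!$. Hence, for every $\eta>0$ and an
absolute constant $C_1$,
\begin{align*}
\Pr(\|T'_f\xi\|\le\eta)&\le e^{1/2}\,\E e^{-\|T'_f\xi\|^2/2\eta^2}
=e^{1/2}\prod_j(1+\mu_j^2/\eta^2)^{-1/2}\\
&\le e^{1/2}\sqrt{(2P)!}\,(\eta^2/\Sigma)^P\le(e^{C_1P}\eta)^{2P}.
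\end{align*}
Let $\ell$ be the supremum of $\|f\xi\|_{2n}$ on the sphere
$n\|\tilde f\|^2=1$, where $\xi=\sum_{t\ge1}\xi_tz^t$. Summing over an
orthonormal basis and using (\ref{norms}), we get $\E\ell^2\le2P\,2^{26P}$.
So for $u\ge0$ we have $\ell\le\ell_0=e^{C(P+u)}$, except with probability
$e^{-u}$.

Choose $\eta=e^{-u-2C_1P}/(12\ell_0)$ and an $(\eta/\ell_0)$-net of the sphere
with at most $(3\ell_0/\eta)^P$ points. The probability that
$\|T'_f\xi\|\le2\eta$ at some point of the net is at most
$(12\ell_0\eta e^{2C_1P})^P\le e^{-u}$. Since $T'_f$ is linear in $f$, with
probability at least $1-2e^{-u}$ we have, for all $f,h\in H$,
\[
\|f\xi+h\|_n\ge\|T'_f\xi\|\ge\eta\sqrt n\|\tilde f\|,\qquad
\|f\xi\|_{2n}\le\ell_0\sqrt n\|\tilde f\| .
\]
These also give $\|h\|_n\le(1+\ell_0/\eta)\|f\xi+h\|_n$. By (\ref{norms}), both
$\|f\xi+h\|_n^2$ and $\|f\xi+h\|_{2n}^2$ then lie within a factor $e^{C(P+u)}$
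of $n\|\tilde f\|^2+\|\tilde h\|^2$.

{\it Step 3: the data.} For $\theta\in\mathbb R^P$ we have
$\theta\cdot X_t=(f\xi+h)_t$. Here $f=\sum_k\theta_kz^k/A$ and
$h_t=\sum_k\theta_kx^0_{t-k}$, where $x^0$ is the noiseless solution of
(\ref{ar}). Both $f$ and $h$ belong to $H$. The form
$\theta^\T\Lambda\theta=n\|\tilde f\|^2+\|\tilde h\|^2$ is non-random and
positive definite. By Step 2, with probability at least $1-2e^{-u}$,
\[
\Lambda_0:=e^{-C(P+u)}\Lambda\preceq V_n\preceq V_{2n}\preceq e^{C(P+u)}\Lambda ,
\]
and then $D_n\le CP(P+u)$.

The sum $S=\sum_{t\le n}X_t\xi_{t+l}$ is a martingale transform of independent
standard normal variables. The self-normalized
inequality~\cite[Theorem 1]{APS} states that, except with probability $e^{-u}$,
\[
S^\T(V_n+\Lambda_0)^{-1}S\le\log\det(I+\Lambda_0^{-1}V_n)+2u .
\]
When $\Lambda_0\preceq V_n$, the quantity $Q_n^{(l)}=S^\T V_n^{-1}S$ is at most
twice the left side. Hence $Q_n^{(l)}\le CP(P+u)$, except with probability
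$3e^{-u}$. Integrating the tails proves the lemma.
\end{proof}

\subsection{The loss for arbitrary poles}

Put $\nu=n-P$ and $\chi_n=J_n/\nu$. The recursion for $J_t$ shows that the
Student density is $\hat\rho_t(x_t)=F_t/F_{t-1}$, with
\[
F_n=\Gamma(\nu/2)\,(\pi J_n)^{-\nu/2}(\det V_n)^{-1/2}.
\]
By Stirling's formula,
\[
-2\log F_n-\nu\log2\pi e=\log\det V_n+\nu\log\chi_n+\log(\nu/4\pi)+O(1/\nu).
\]
We also have $\E\log\rho_t(x_t)=-\frac12\log2\pi e$ and
$J_n=\sum_{t\le n}\xi_t^2-Q_n$, so that $\nu\E(\chi_n-1)=P-\E Q_n$. With
$R_n=\nu\E(\chi_n-1-\log\chi_n)\ge0$ we obtain
\begin{equation}\label{id}
2L_m=\E D_m+\E Q_m-\E Q_{2m}+R_m-R_{2m}+\log2+O(P/m).
\end{equation}

\begin{lemma}\label{l3}
Let $n\ge18P$ be even, and let $\kappa\ge P$ bound both $\mo{Q_n}4$ and
$\mo{D_{n/2}}4$. Then $R_n\le C\kappa$. If $\kappa\le n$, then
$|R_n-1|\le C(\kappa/\sqrt n+\kappa^2/n)$.
\end{lemma}

\begin{proof}
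We have $J_n\ge\sum_{n/2<t\le n}\gamma_te_t^2$, and the product of these
$\gamma_t$ is $e^{-D_{n/2}}$. The inequality of the arithmetic and geometric
means gives
\[
\log\chi_n^{-1}\le\log2+\frac2nD_{n/2}+\frac2n\sum_{n/2<t\le n}\log^+e_t^{-2}.
\]
Given the past, $e_t$ is normal with variance one, so it has a bounded density.
Hence $\mo{\log^+\chi_n^{-1}}4\le C(1+\kappa/n)$. If $\kappa>n$, this gives
$R_n\le P+C(n+\kappa)\le C\kappa$.

Now let $\kappa\le n$. We have
$\nu(\chi_n-1)=\sum_{t\le n}(\xi_t^2-1)+P-Q_n$. Therefore
\[
\frac\nu2\E(\chi_n-1)^2=1+O\Big(\frac\kappa{\sqrt n}+\frac{\kappa^2}n\Big),
\qquad \mo{\chi_n-1}4\le C\,\frac{\sqrt n+\kappa}n .
\]
For all $\chi>0$,
\[
|\chi-1-\log\chi-\tfrac12(\chi-1)^2|\le C|\chi-1|^3(1+\log^+\chi^{-1}).
\]
By H\"older's inequality this remainder contributes at most
$C(\sqrt n+\kappa)^3/n^2$ to $R_n$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
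Lemma~\ref{l2} bounds $\E D_m$ and $\E Q_m$ by $CP^2$, and allows $\kappa=CP^2$
in Lemma~\ref{l3}. Insert these bounds in (\ref{id}) and drop the terms
$-\E Q_{2m}-R_{2m}\le0$.
\end{proof}

\subsection{Approach to the Cramer--Rao bound}

We now assume stationarity. Factor $A=A_1A_2$ into its slow and fast parts, let
$A_1^\sharp(z)=z^sA_1(1/z)$, and define the processes
\[
y=A_2x,\qquad w=A_1^\sharp x,\qquad \zeta=A_1^\sharp y .
\]
Then $A_1y=\xi$ and $A_2w=\zeta$. A stationary real Gaussian process is
reversible, and $\zeta$ is the backward innovation of $y$. So $\zeta$ is
standard white noise, and $(\zeta_j)_{j<t}$ is independent of
$Y_t=(y_{t-1},\dots,y_{t-s})^\T$.

Let $W_t$ be $(w_{t-1},\dots,w_{t-p})^\T$, linearly normalized to have unit
covariance. The vectors $Y_t$ and $W_t$ are independent, non-degenerate and
linear in $X_t$. Hence $(Y_t,W_t)$ is an invertible change of coordinates of
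$X_t$, which leaves $D_n$ and $Q_n$ unchanged.

We can write $W_t=\sum_{l\ge1}\psi_l\zeta_{t-l}$. The components of
$\psi(z)=\sum_l\psi_lz^l$ form an $\ell^2$-orthonormal basis of the free
oscillations with the fast poles. Another such basis, over the complex numbers,
is that of Takenaka and Malmquist~\cite{NG}:
\[
\frac{z\sqrt{1-|z_j|^2}}{1-z_jz}\prod_{i<j}\frac{z-\bar z_i}{1-z_iz},
\qquad j=1,\dots,p .
\]
The two differ by a unitary matrix, so
$\|\psi(e^{i\omega})\|^2=\tau(\omega)\le K$.

Let $W$ be the $n\times p$ matrix with rows $W_t^\T$. Let $\Pi$ project
$\mathbb R^n$ on the columns of the matrix with rows $Y_t^\T$, with $\Pi=0$ if
$s=0$. Below, $\int$ denotes the mean over $\omega\in[0,2\pi]$.

\begin{lemma}\label{l4}
If $q\ge\max(2,\log2p)$ and $n\ge\max(q^2K,9s)$, then
\[
\mo{\|W^\T W/n-I\|}q\le Cq\sqrt{K/n},\qquad
\mo{\|\Pi W\|^2}q\le CKs(s+q).
\]
\end{lemma}

\begin{proof}
{\it The fast block.} Call the first moment $\Delta$, and let $W'$ be an
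independent copy of $W$. The Maurey--Pisier inequality~\cite{Pis} states that
$\mo{\|F(W)-\E F(W)\|}q\le\frac\pi2\mo{\|F'(W)W'\|}q$ for a smooth function $F$
of a centered Gaussian vector. It gives $n\Delta\le\pi\mo{\|U\|}q$, with
$U=W^\T W'$. For a centered Gaussian $p\times p$ matrix and $q\ge\log2p$, the
matrix Khintchine inequality~\cite{Tr} states that
\[
\mo{\|U\|}q\le C\sqrt q\,\big(\|\E UU^\T\|+\|\E U^\T U\|\big)^{1/2}.
\]
We apply it conditionally on $W$, and write $\E'$ for the conditional mean.

The matrix $\E W'W'^\T$ is Toeplitz with symbol $\tau$, so
$\|\E'UU^\T\|\le K\|W^\T W\|$. The other term is
\[
\E'U^\T U=\int\psi\psi^*\,g,\qquad
g(\omega)=\Big\|\sum_{t\le n}W_te^{i\omega t}\Big\|^2 .
\]
For a unit vector $v$, the function $|v^\T\psi|^2$ has mean one and is at most
$\tau$. Jensen's inequality gives $\|\E'U^\T U\|^q\le\int\tau g^q$. Each
$g(\omega)$ is a non-negative Gaussian quadratic form of mean at most $nK$, so
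$\mo{g(\omega)}q\le2qnK$. Hence $\mo{\|\E'U^\T U\|}q\le2p^{1/q}qnK\le CqnK$.
Altogether $\Delta^2\le C(qK/n)(1+\Delta+q)$, which implies the first claim.

{\it Decay of the fast oscillations.} Let $f=N/A_2$ be a real free oscillation
and put $f^\sharp=z^{p+1}N(1/z)/A_2$. On the circle $|f^\sharp|=|f|$, and
$\arg f+\arg f^\sharp$ is the phase of $z^{p+1}A_2(1/z)/A_2(z)$, whose
derivative is $1+\tau$. Since
$\sum_llf_l^2=\int|f|^2\partial_\omega\arg f$, we find
\[
\sum_llf_l^2+\sum_ll(f^\sharp_l)^2=\int(1+\tau)|f|^2\le(1+K)\|f\|^2 .
\]
The second sum is at least $\|f\|^2$, so $\sum_llf_l^2\le K\|f\|^2$. Thus at
most half the energy of $f$ lies beyond the lag $\lceil2K\rceil$. A shifted tail
of $f$ is again a free oscillation, so we can iterate and obtain
\[
\sum_l(1+l^2/K^2)f_l^2\le C\|f\|^2 .
\]

{\it The coupling.} Let $\zeta^{(l)}=(\zeta_{t-l})_{t=1}^n$. For a unit vector
$v$ we have $Wv=\sum_lf_l\zeta^{(l)}$, with $f=v^\T\psi$ and $\|f\|=1$. By the
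Cauchy--Schwarz inequality, simultaneously for all $v$,
\begin{equation}\label{cs}
\|\Pi Wv\|^2\le C\sum_{l\ge1}\frac{\|\Pi\zeta^{(l)}\|^2}{1+l^2/K^2}.
\end{equation}
Now reverse time. The process $y'_j=y_{n-s-j}$ is AR$(s)$, with innovations
$\xi'_j=\zeta_{n-j}$. At $j=n+1-t$ its regressor is $Y_t$ in reverse order, and
$\zeta_{t-l}=\xi'_{j+l-1}$. Therefore $\|\Pi\zeta^{(l)}\|^2$ is the variable
$Q_n^{(l-1)}$ of the process $y'$. Lemma~\ref{l2}, at order $s$, bounds its
$q$-th moment norm by $Cs(s+q)$. The weights in (\ref{cs}) sum to at most
$\pi K/2$, and Minkowski's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Since $K\ge p$ and $p(s+1)^2\ge P+s^2$, we have
\begin{equation}\label{size}
P+s^2\le3\delta^2m .
\end{equation}
Take $q=8+16\log2P$ and
\[
Z=\max_{n\in\{m/2,\,m,\,2m\}}\big(\|W^\T W/n-I\|+\|\Pi W\|/\sqrt n\big).
\]
For small $c$ all the lemmas apply, and $\mo Zq\le C\delta$. By Markov's
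inequality the event $B=\{Z>1/2\}$ satisfies
$\Pr(B)^{1/8}\le(2C\delta)^{q/8}\le C\delta/P^2$.

Put $G=W^\T(I-\Pi)W/n$, $\beta=W^\T\xi/\sqrt n$ and
$\beta'=W^\T\Pi\xi/\sqrt n$. A superscript $y$ will mark the quantities of the
AR$(s)$ process $y$. Taking Schur complements, we get
\[
\det V_n={\rm const}\cdot n^p\det V_n^y\det G,\qquad
Q_n=Q_n^y+(\beta-\beta')^\T G^{-1}(\beta-\beta'),
\]
with a constant independent of $n$. We have $\|\beta'\|^2\le Z^2Q_n^y$, and
outside $B$ also $\|G-I\|\le Z\le1/2$. Treating $B$ and its complement
separately, we obtain
\begin{align*}
|D_n-p\log2|&\le CpZ+D_n^y+D_n1_B &&(n=m/2,\ m),\\
\big|Q_n-\|\beta\|^2\big|&\le CZ\|\beta\|^2+CQ_n^y+Q_n1_B &&(n=m,\ 2m).
\end{align*}

The vector $W_t$ depends only on the innovations $\xi_j$ with $j<t$, so
$\E\|\beta\|^2=p$. The moment norms of Gaussian polynomials of bounded degree
are equivalent~\cite{Ja}, so $\mo{\|\beta\|^2}8\le Cp$. Apply Lemma~\ref{l2} at
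order $s$ to $D_n^y$ and $Q_n^y$. Apply it at order $P$, with H\"older's
inequality, to the terms containing $1_B$. Both right sides then have fourth
moment norm at most $C(\delta P+s^2)$. Since $P-p=s\le s^2$,
\[
|\E D_m-P\log2|+|\E Q_m-P|+|\E Q_{2m}-P|\le C(\delta P+s^2).
\]
Lemma~\ref{l3} now holds at $n=m$ and $n=2m$ with $\kappa=C(P+s^2)$. By
(\ref{size}) we have $\kappa\le C\delta^2m\le m$ and $m^{-1/2}\le C\delta$, so
$|R_n-1|\le C\delta(P+s^2)$. Substitution in (\ref{id}) completes the proof.
\end{proof}

\subsection{A limit for every adaptive filter}

The hard spectra consist of $r$ very narrow lines at nearly equal frequencies.

\begin{proof}[Proof of Theorem~\ref{t3}]
Relabel time so that the first $2r$ observations form the initial vector $X_1$.
The loss is then counted for $n_1<t\le n_2$, where $n_1=m+P-2r\ge2r$ and
$n_2=n_1+m$. Fix $0<\omega_1<\dots<\omega_r<\pi$ and $v>0$. Draw
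$\alpha\sim N(0,vI_r)$, and for $0<\eta<1$ let $x$ be the stationary process
with polynomial
\[
A_\eta(z)=\prod_{j=1}^r
\big(1-2(1-\eta^2)\cos(\omega_j+\eta\alpha_j)\,z+(1-\eta^2)^2z^2\big).
\]
The Bayes predictor minimizes the average loss. So the supremum of $L_m$ is at
least the conditional mutual information
\[
I_\eta=I(\alpha;\,x_{n_1+1},\dots,x_{n_2}\mid X_1,x_1,\dots,x_{n_1}).
\]
The polynomial $A_0$ does not depend on $\alpha$. We may therefore replace the
data by $\eta X_1$ and $d_t=(A_0x)_t$ without changing $I_\eta$.

{\it Narrow lines.} Fix $\alpha$ and let $\eta\to0$. If
$1/A_\eta=\sum_ic_i/(1-z_iz)$, the autocorrelation at lag $k\ge0$ is
$\sum_{i,i'}c_ic_{i'}z_i^k/(1-z_iz_{i'})$. The $c_i$ have non-zero limits,
independent of $\alpha$, and only the terms with $z_{i'}=\bar z_i$ diverge.
Hence the autocorrelation of $\eta x$ tends to $\sum_jb_j\cos\omega_jk$, with
$b_j>0$ independent of $\alpha$. This is the covariance of a sum $x^0$ of $r$
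independent sinusoids with uniform phases. It is non-degenerate on $2r$
consecutive samples, and these determine $x^0$.

Hold $\eta X_1$ and the $d_t$ fixed. Then $\eta x_t\to x_t^0$, the solution of
$A_0x^0=0$ with those initial values, and
\[
\xi_t=d_t+\Big(\frac{A_\eta-A_0}\eta\,\eta x\Big)_t
\longrightarrow d_t-\sum_j\alpha_j\phi_j(t),\qquad
\phi_j=-\frac{\partial A_0}{\partial\omega_j}\,x^0 .
\]
The filter $\partial A_0/\partial\omega_j$ cancels all the sinusoids except the
$j$-th. So under the limit law $\phi_j(t)$ is a non-zero multiple of
$\cos(\omega_jt+\vartheta_j)$, with independent uniform $\vartheta_j$.

The map from $d$ to $\xi$ has unit Jacobian. The joint density of
$(\alpha,\eta X_1,d)$ thus converges pointwise to that of a linear regression
$d_t=\sum_j\alpha_j\phi_j(t)+\xi_t$, whose regressors are observed and
independent of $\alpha$. By Scheff\'e's lemma it converges in $L^1$, so along a
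subsequence its marginals converge almost everywhere.

Write $I_\eta$ as the integral of $\rho\log(\rho/\rho')-\rho+\rho'\ge0$. Here
$\rho$ is the joint density, and $\rho'$ is the density, built from its
marginals, under which $\alpha$ and the future are independent given the past.
Fatou's lemma gives
\[
\sup L_m\ge\frac12\,\E\log\frac{\det(I+v\Omega_{n_2})}{\det(I+v\Omega_{n_1})},
\]
where $\Omega_n$ is the Gram matrix of the $\phi_j$ on $\{1,\dots,n\}$. It is
invertible for $n\ge2r$. Letting $v\to\infty$ and using Fatou's lemma again,
\begin{equation}\label{gram}
\sup L_m\ge\tfrac12\,\E\log(\det\Omega_{n_2}/\det\Omega_{n_1}).
\end{equation}
This ratio depends only on the span of the $\phi_j$.

{\it Close lines.} Take $\omega_j=j\epsilon$. The Wronskian at $u=0$ of the
functions $\cos(ju+\vartheta_j)$ is a trigonometric polynomial in the phases.
Its coefficient of $e^{i\sum_j\vartheta_j}$ is a non-zero multiple of a
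Vandermonde determinant, so the Wronskian is almost surely non-zero. These
functions then have combinations $g_k(u)=u^k+O(u^r)$ for $0\le k<r$, and
$\epsilon^{-k}g_k(\epsilon t)\to t^k$ as $\epsilon\to0$.

The ratio in (\ref{gram}) therefore tends to that for $1,t,\dots,t^{r-1}$. The
norms of the discrete Chebyshev polynomials~\cite[\S2.8]{Sz} show that the Gram
determinant of these powers on $\{1,\dots,n\}$ is a constant times
\[
\prod_{k=0}^{r-1}\Big(n\prod_{i=1}^k(n^2-i^2)\Big).
\]
Since $(n_2^2-i^2)/(n_1^2-i^2)\ge n_2^2/n_1^2$, the limiting ratio is at least
$(n_2/n_1)^{r^2}$. A last use of Fatou's lemma proves the theorem, the
numerical bound following from $n_2/n_1\ge3/2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply a predictor based on $n$ samples to a sliding window, and take $m=n-P$.
By stationarity $L_m$ is $m$ times its risk. Theorem~\ref{t3} with
$r=\lfloor P/2\rfloor\ge P/3$ gives the lower bound.

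For the upper bound we use the averaging device of Ref.~\cite{HJW}. Let $m$ be
the largest even integer with $2m+P\le n$, so that $m\ge\max(18P,n/3)$. Average
the LSL densities $\hat\rho_t$ for $m<t\le2m$, each computed from the latest
$t-1+P$ samples. By convexity and stationarity the risk is at most $L_m/m$, and
Theorem~\ref{t2} applies.
\end{proof}

\section{Conclusions}

A long correlation time does not prevent quick adaptive whitening. If the
number $s$ of slow poles is small compared with $\sqrt P$, the LSL filter comes
close to the Cramer--Rao value in a time of order $K(s+\log2P)^2$, however
strong or persistent those modes are. This proves for a general AR spectrum the
efficiency observed in Ref.~\cite{CCB}, and shows that it survives the removal
of the pre-filter.

Over all stationary AR$(P)$ spectra, a small loss $\varepsilon$ per sample
requires a learning time of order $P^2/\varepsilon$, and the LSL filter achieves
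it. Theorem~\ref{t2} allows arbitrary initial values, so the same time suffices
for a lattice restarted after an abrupt change of the noise.

We have not evaluated the constants in the upper bounds, so they give scaling
laws and not a time in seconds. Like the tests of Ref.~\cite{CCB}, the theorems
concern Gaussian AR noise, and they leave out the error made in approximating a
physical spectrum at finite order. They also assume exact arithmetic, and a
pre-filter may still be useful against rounding errors.

\end{document}
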